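\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Y{{\mathbb Y}}
\def\U{{\mathcal U}}
\def\L{{\mathcal L}}
\def\D{{\mathfrak D}}
\def\O{{\mathcal O}}
\def\e{{\rm e}}
\def\Tr{{\rm Tr}_\eps}
\newcommand{\nE}[2]{\left\|#1\right\|_{#2,\E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Surface hopping on the adiabatic time scale]{Surface hopping on the adiabatic time scale for semi-classical systems with smooth codimension one crossings}
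\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Matrix-valued Hamiltonian, smooth crossing, surface hopping, Landau--Zener formula, kinetic limit, adiabatic invariant, sewing lemma}

\begin{abstract}
We consider a two-level semi-classical Schr\"odinger system whose eigenvalues cross smoothly and whose symbol depends on the slow time $s=\eps t$. One passage through the crossing transfers a fraction of order $\eps$ of the mass. The modes therefore exchange a finite fraction only after about $1/\eps$ passages, far beyond the Ehrenfest time. We prove that on this time scale the phase space densities obey the kinetic equation of surface hopping, with Landau--Zener rates, once one eigenvalue is shifted by a generic function of $s$. The shift may be analytic and arbitrarily small. The classical flows may be chaotic, integrable or mixed. When they are ergodic or integrable, the adiabatic invariants follow a Markov jump process. The results hold in every dimension, for mixed initial states, in probability with respect to the shift. They can fail without it.
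\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When two eigenvalues of a matrix-valued Hamiltonian meet, a quantum state no longer follows one classical trajectory. Surface hopping \cite{TP} replaces the trajectory by a random one, which may change mode at each passage through the crossing. The rigorous theory of this picture concerns times of order one. For conical and avoided crossings, hopping with the Landau--Zener probability is justified in \cite{LT,FL1,FL2}, under conditions that exclude interference, and the outgoing wave packets are computed in \cite{Hag,FGH,Cu}. For smooth crossings of codimension one, the wave packet created on the other mode is described in \cite{Hag,WW,FLR1}. Fermanian Kammerer, Lasser and Robert \cite{FLR} build on it to obtain thawed and frozen Gaussian representations of the propagator. A representation with arbitrarily many hops, on bounded time intervals, is due to Lu and Zhou \cite{LZ}.

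At a smooth crossing the created wave has size $\sqrt\eps$, so that on bounded intervals hopping is only a correction to the adiabatic dynamics. It is suggested in \cite{FLR} that repeated passages should be understood as a random walk. This walk changes the populations at leading order only at times of order $1/\eps$, and there are two obstacles to reaching such times. First, Egorov's theorem and Gaussian approximations stop in general at times of order $|\log\eps|$. Second, the waves created at the $1/\eps$ passages interfere. Section~\ref{sec:example} shows that this interference can suppress the walk.

The present paper justifies the random walk at times of order $1/\eps$ for generic slowly varying Hamiltonians. The genericity bears on a single scalar function $e(\eps t)$, added to one eigenvalue, which does not change any classical trajectory. No information on the long time behaviour of the scalar propagators is used. This is why chaotic flows are allowed.

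Classical derivations of master equations obtain irreversibility from an infinite reservoir \cite{Da}, from a random medium \cite{EY}, or from a noise that is Markovian in time \cite{Pi}. Here there are finitely many degrees of freedom, and $e$ may be an entire function, determined by its values on any interval. In the physics literature, slow sweeps through many narrow level crossings are studied in \cite{Wi}, and the sweep of one band of levels through another in \cite{DO}. To our knowledge, a hopping equation on this time scale has not been derived before for general classical dynamics.

\subsection{Overview and notations}

The main results are Theorem~\ref{thm:main}, which gives the kinetic equation for arbitrary flows, and Theorem~\ref{thm:markov}, which gives the limiting Markov process.

We write $z=(x,\xi)\in\R^{2d}$, $d\ge1$, and $\{f,g\}=\nabla_\xi f\cdot\nabla_xg-\nabla_xf\cdot\nabla_\xi g$. The semi-classical Weyl quantization of $a$ is $\widehat a$. We use the standard symbolic calculus \cite{DS,Zw}, in particular
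\[
i[\widehat f,\widehat g]=\eps\widehat{\{f,g\}}+\O(\eps^3)
\]
for scalar symbols with bounded derivatives. We set
\[
\Tr Z=(2\pi\eps)^d\,{\rm tr}\,Z,\qquad \|Z\|_p=(\Tr|Z|^p)^{1/p},
\]
so that $\|\widehat a\|_2=\|a\|_{L^2}$. The operator norm is $\|Z\|$. For a random operator, $\nE Zp=(\E\|Z\|_p^p)^{1/p}$. The normalized Gaussian wave packet centred at $z$ is $g^\eps_z$. If $j\in\{1,2\}$, then $j'=3-j$. The constant $C$ may increase, and the exponent $\gamma\in(0,1)$ may decrease, from line to line.

\subsection{The setting}

\subsubsection*{The Schr\"odinger equation}
Fix $S>0$. We study
\begin{equation}\label{eq:sch}
i\eps\partial_t\psi=\widehat H^\eps(\eps t)\psi,\qquad 0\le t\le S/\eps,
\end{equation}
in $L^2(\R^d,\mathbb C^2)$. The symbol is Hermitian and is written in a basis that diagonalizes its principal part:
\[
H^\eps(s,z)=\begin{pmatrix}h_1&0\\0&h_2+e(s)\end{pmatrix}+\eps H_1+\eps^2H_2,
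\qquad H_1=\begin{pmatrix}k_1&w\\ \overline w&k_2\end{pmatrix}.
\]
The eigenvalues are $\lambda_1=h_1$ and $\lambda_2=h_2+e$. We call $e$ the \emph{drift}, and we set
\[
\Delta=h_1-h_2,\qquad p=\{h_2,h_1\}.
\]

\begin{assumption}[Hamiltonian]\label{hyp:H}
The symbols $h_j,H_1,H_2$ are smooth on $[0,S]\times\R^{2d}$ and independent of $\eps$.
\begin{enumerate}
\item[(i)] Together with all their derivatives, $h_j=\O(\langle z\rangle^2)$, $H_1=\O(\langle z\rangle)$, $H_2=\O(1)$ and $\partial_sh_j=\O(1)$. Moreover $h_j\ge C^{-1}|z|^2-C$.
\item[(ii)] For every $s$, the function $z\mapsto p(s,z)$ has no zero of infinite order.
\end{enumerate}
\end{assumption}

Condition (ii) allows trajectories to be tangent to the crossing set. Near each point $(s,z)$, some directional derivative of $p$, of some order, stays away from zero. By the one-dimensional sublevel estimate, for each compact set $K$ there are $C,\gamma_0>0$ with
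\begin{equation}\label{eq:sub}
{\rm vol}\{z\in K:\ |p(s,z)|\le\varrho\}\le C\varrho^{\gamma_0},\qquad s\in[0,S],\quad \varrho>0.
\end{equation}

\begin{example}
Consider $-\frac{\eps^2}2\Delta_x+V(\eps t,x)$ with $V=R\,{\rm diag}(v_1,v_2+e)R^*$, where $R(s,x)$ is unitary with bounded derivatives. Conjugation by $R$ gives \eqref{eq:sch} exactly, with $h_j=|\xi|^2/2+v_j$ and $H_1=-i\xi\cdot R^*\nabla_xR$. Condition (ii) holds if $v_1-v_2$ is analytic and non-constant in $x$ for each $s$.
\end{example}

\begin{assumption}[Drift]\label{hyp:e}
The drift is $e=\overline e+\sum_{n\ge0}\zeta_n\phi_n$. The functions $\overline e,\phi_n\in\mathcal C^1([0,S])$ are deterministic, $\phi_0=1$, $\phi_1=s$, and the $\phi_n$ span a dense subspace of $L^1(0,S)$. The real random variables $\zeta_n$ are independent and have densities. The series converges almost surely in $\mathcal C^1$. Nothing depends on $\eps$.
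\end{assumption}

For instance, $\overline e$ may be arbitrary, $\phi_n=s^n/n!$, and the $\zeta_n$ may be uniform on an arbitrarily small interval around $0$.

\begin{assumption}[Data]\label{hyp:data}
The initial state $\rho^\eps_0$ is a deterministic operator with $0\le\rho_0^\eps\le1$. For some $\chi_0\in\mathcal C_0^\infty(\R^{2d})$, one has $\|(1-\widehat\chi_0)\rho^\eps_0\|_1\to0$ as $\eps\to0$.
\end{assumption}

Thus $\Tr\rho_0^\eps$ is bounded, and $(2\pi\eps)^d\rho^\eps_0$ is a multiple of a density matrix. The basic example is a mixture of Gaussian wave packets,
\begin{equation}\label{eq:mixture}
\rho_0^\eps=(2\pi\eps)^{-d}\int{\rm diag}(\mu_1^0,\mu_2^0)(z)\,|g^\eps_z\rangle\langle g^\eps_z|\,dz,
\end{equation}
where $0\le\mu^0_j\le1$ is supported in a fixed bounded set and may depend on $\eps$.

Let $\mathcal W(s)$ be the propagator of \eqref{eq:sch} from time $0$ to time $s/\eps$, and let $\rho^\eps(s)=\mathcal W(s)\rho_0^\eps\mathcal W(s)^*$. The phase space density on the mode $j$ is the Husimi function
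\[
\mu_j^\eps(s,z)=\langle g_z^\eps,\rho^\eps_{jj}(s)g^\eps_z\rangle\in[0,1].
\]
For $b={\rm diag}(b_1,b_2)\in\mathcal C_0^\infty$, one has $\Tr(\rho^\eps\widehat b)=\sum_j\int\mu^\eps_jb_j\,dz+\O(\eps)$.

\subsection{Classical quantities}

\subsubsection*{The hopping generator}
Let $\Phi^t_{j,s}$ be the Hamiltonian flow of $h_j(s,\cdot)$, with $s$ frozen. The derivative of $\Delta$ along either flow is $p$. For $c\in\R$, set
\[
\Upsilon(s,c)=\{z:\ \Delta(s,z)=c,\ p(s,z)\ne0\},\qquad \sigma_{s,c}=2\pi|w|^2\,\delta(\Delta-c)\quad\text{on }\Upsilon(s,c).
\]
The transversal part of the crossing set at the slow time $s$ is $\Upsilon(s,e(s))$. A passage through it has the transition probability $2\pi\eps|w|^2/|p|$. This is $\eps|\tau_{1,2}|^2|W_1|^2$ in the notation of \cite{FLR}. For $f=(f_1,f_2)\in\mathcal C^\infty_0([0,S]\times\R^{2d})$, we add up the passages that occur in a unit time:
\[
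(\L_{s,c}f)_j(z)=\sum_{t\in[0,1]:\ \Phi^t_{j,s}(z)\in\Upsilon(s,c)}\Bigl(\frac{2\pi|w|^2}{|p|}\,(f_{j'}-f_j)\Bigr)\bigl(s,\Phi^t_{j,s}(z)\bigr).
\]
Since $p\neq0$ almost everywhere, the change of variable $t\mapsto\Delta(s,\Phi^t_{j,s}(z))$ gives, for bounded $G$ and almost every $z$,
\begin{equation}\label{eq:area}
\int_\R G(c)(\L_{s,c}f)_j\,dc=\int_0^1\bigl(2\pi|w|^2G(\Delta)(f_{j'}-f_j)\bigr)\circ\Phi^t_{j,s}\,dt .
\end{equation}
The same formula with absolute values shows that $\L_{s,c}f$ is integrable in $(s,c,z)$. It has bounded support in $z$. As $\zeta_0$ has a density, $\L_{s,e(s)}f$ is almost surely integrable in $(s,z)$.

The map $(t,z)\mapsto\Phi^{-t}_{j,s}(z)$ from $\R\times\Upsilon(s,c)$ to $\R^{2d}$ is a local diffeomorphism, along which Lebesgue measure pulls back to $|p|\,dt\,\delta(\Delta-c)$. Hence a flow-invariant null set is also null for $\sigma_{s,c}$. Moreover, if $\mu_j$ is bounded, Borel and invariant under $\Phi_{j,s}^t$, then
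\begin{equation}\label{eq:form}
\sum_j\int\mu_j\,(\L_{s,c}f)_j\,dz=-\int(f_1-f_2)(\mu_1-\mu_2)\,d\sigma_{s,c}
\end{equation}
whenever $\int|f_1-f_2|\,d\sigma_{s,c}<\infty$.

\subsubsection*{Adiabatic invariants}

\begin{definition}\label{def:inv}
Let $\Omega_j\subset[0,S]\times\R^{2d}$ and $\Y_j\subset\R^{r_j}$ be (relatively) open. A smooth proper map $y_j:\Omega_j\to\Y_j$ is a \emph{complete adiabatic invariant} if $\{h_j,y_j\}=0$ and if, for almost every $s$:
\begin{enumerate}
\item[(a)] every bounded function on the slice $\Omega_j(s)$ that is invariant under $\Phi^t_{j,s}$ is almost everywhere a function of $y_j$;
\item[(b)] the time average of $\partial_sy_j+\{k_j,y_j\}$ along $\Phi^t_{j,s}$ vanishes almost everywhere.
\end{enumerate}
\end{definition}

By (b), the image $m_j$ of Lebesgue measure under $y_j(s,\cdot)$ does not depend on $s$. We write $m$ for the resulting measure on $\Y=\Y_1\sqcup\Y_2$.

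\begin{example}\label{ex:inv}
On a range of regular energies where the flow is ergodic on almost every shell, one can take the phase volume $y_j(s,z)={\rm vol}\{h_j(s,\cdot)\le h_j(s,z)\}$. This covers all one-dimensional single wells. For an integrable flow that is ergodic on almost every Liouville torus, one can take the action variables. In both cases (b) is the classical averaging identity.
\end{example}

\subsection{The kinetic equation}

\begin{theorem}[Surface hopping at times $1/\eps$]\label{thm:main}
Let Assumptions \ref{hyp:H}, \ref{hyp:e} and \ref{hyp:data} hold. Let $f_1,f_2\in\mathcal C_0^\infty([0,S]\times\R^{2d})$ be real and satisfy $\{h_j,f_j\}=0$. Then, for every $s_*\in[0,S]$,
\[
\D^\eps:=\sum_j\Bigl[\int f_j\,\mu^\eps_j\,dz\Bigr]_{s=0}^{s=s_*}-\sum_j\int_0^{s_*}\!\!\int\mu^\eps_j\,\Bigl(\partial_sf_j+\{k_j,f_j\}+(\L_{s,e(s)}f)_j\Bigr)\,dz\,ds
\]
tends to $0$ in probability as $\eps\to0$.
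\end{theorem}

One can always take for $f_j$ a function of $s$ and $h_j$. The theorem then gives the balance law for the energy-resolved populations, whatever the classical dynamics.

The equation closes if the invariants are complete on the energies that the state can reach. Suppose that $\mu_j^\eps(0)\to\mu^0_j$ weakly. Let $[E_-,E_+]$ contain the values of $\lambda_j(0,\cdot)$ on ${\rm supp}\,\mu^0_j$, for $j=1,2$. Set
\[
c_0=\max_j\sup|\partial_s\lambda_j|,\qquad \mathcal R(s)=[E_--c_0s,\,E_++c_0s].
\]
Given complete adiabatic invariants $y_1,y_2$, let $\mathcal G$ be the event that $\{\lambda_j(s,\cdot)\in\mathcal R(s)\}\setminus\Omega_j(s)$ is a null set for $j=1,2$ and all $s$. This event is certain if the slices $\Omega_j(s)$ have full measure. On $\mathcal G$, define the \emph{jump measure} on $\Y_1\times\Y_2$ by
\[
q_s=(y_1,y_2)_*\bigl({\bf 1}_{\lambda_1\in\mathcal R(s)}\,\sigma_{s,e(s)}\bigr).
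\]
Its marginals are absolutely continuous with respect to $m_1$ and $m_2$. Almost surely, its total mass is integrable in $s$. Let $\nu_j(0)$ be the density of $y_j(0,\cdot)_*(\mu_j^0dz)$ with respect to $m_j$.

\begin{theorem}[Markov limit]\label{thm:markov}
Under these assumptions and those of Theorem~\ref{thm:main}, almost surely on $\mathcal G$, there is a unique bounded function $\nu$ on $[0,S]\times\Y$ such that, for all $s$ and all $g=(g_1,g_2)\in\mathcal C^\infty_0(\Y)$,
\begin{equation}\label{eq:master}
\int g\,\nu(s)\,dm=\int g\,\nu(0)\,dm-\int_0^s\!\!\int(g_1-g_2)\bigl(\nu_1(s')-\nu_2(s')\bigr)\,dq_{s'}\,ds' .
\end{equation}
For all such $s$ and $g$, in probability on $\mathcal G$,
\[
\sum_j\int g_j(y_j(s,z))\,\mu_j^\eps(s,z)\,dz\ \longrightarrow\ \int g\,\nu(s)\,dm .
\]
\end{theorem}

Equation \eqref{eq:master} is the forward equation of a Markov jump process: the invariants are constant between hops, and the flux of hops is $q_s$. For ergodic flows, in the energy variable $E=\lambda_j$, it reads
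\begin{equation}\label{eq:rate}
\bigl(\partial_s+\langle\partial_s\lambda_j\rangle_E\,\partial_E\bigr)\nu_j
=\frac{2\pi\int|w|^2\,\delta(\lambda_1-E)\,\delta(\lambda_2-E)\,dz}{\int\delta(\lambda_j-E)\,dz}\,(\nu_{j'}-\nu_j),
\end{equation}
where $\langle\cdot\rangle_E$ is the microcanonical mean on the mode $j$. The coefficient is the microcanonical golden rule rate.

For single wave packets we obtain a statement on average over the drift.

\begin{corollary}[Gaussian wave packets]\label{cor:wp}
Suppose that the slices $\Omega_j(s)$ have full measure, and let $B\subset\R^{2d}$ be a ball. Fix $s$ and $g\in\mathcal C_0^\infty(\Y)$. Let $\overline g\in L^\infty(B)$ be the prediction of the jump process, defined by $\int\mu^0_1\,\overline g\,dz=\E\int g\,\nu(s)\,dm$ for data $(\mu_1^0,0)$ supported in $B$. If $\psi_z=\mathcal W(s)(g_z^\eps,0)$ and $f={\rm diag}(g_j\circ y_j(s,\cdot))$, then
\[
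\int_B\bigl|\E\langle\psi_z,\widehat f\psi_z\rangle-\overline g(z)\bigr|\,dz\longrightarrow0 .
\]
\end{corollary}

\begin{remark}
We obtain no rate of convergence. We prove nothing for a prescribed drift, or for a prescribed pure state. Conical crossings are not covered.
\end{remark}

\subsection{A frozen Hamiltonian, an example}\label{sec:example}

The drift cannot simply be removed. Take $d=1$,
\[
h_1=\tfrac12(x^2+\xi^2),\qquad h_2=\tfrac12((x-1)^2+\xi^2),\qquad k_j=0,\qquad H_2=0,
\]
with constants $e>0$ and $0<w<1/(4\pi)$. Let $\eps=e/(n+\frac12)$, $n\in\mathbb N$. For $w=0$, the operator $\cos(2\pi\widehat H^\eps/\eps)$ equals ${\rm diag}(-1,1)$. By Duhamel's formula, switching on $w$ changes it by at most $2\pi w$ in norm, and it is conserved. A state that starts on the mode $1$ therefore never has more than the fraction $2\pi w<\frac12$ of its mass on the mode $2$. At high energies, however, \eqref{eq:rate} predicts that this fraction tends to $\frac12$ as $s\to\infty$.

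\subsection{Detailed overview}

Section~\ref{sec:transition} controls the propagator on an interval of slow time of length $\delta$, which contains $\delta/\eps$ passages. The usual bound for the remainder of a Dyson expansion is useless there. Instead, we average over the two coefficients $\zeta_0,\zeta_1$ to bound the first two Dyson terms on all subintervals. We then join these expansions dyadically, in trace norm, using unitarity. The joining step is the sewing argument of rough path theory \cite{Ly,FPM}. The averaging uses Plancherel's theorem and a lemma of Gallagher \cite{Ga}.

Section~\ref{sec:proof} proves the theorems. A change of the drift by $\eps^2\phi(s)$ is invisible in its law, but it changes the relative phase of the modes by a quantity of order one. This allows us to insert independent random frequencies on successive intervals, even when the drift is analytic. They remove the interference. The Appendix contains a localization in energy.

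\section{Transition operators on long time intervals}\label{sec:transition}

\subsection{Reduction and interaction picture}\label{sec:reduction}

To prove Theorem~\ref{thm:main}, we may restrict to an event $\|e\|_{\mathcal C^1}\le R$. By Lemma~\ref{lem:loc}, changing the symbols outside a large ball changes $\rho^\eps(s)$ by $o(1)$ in the norm $\|\cdot\|_1$. Since $0\le\mu^\eps_j\le1$ and $\L_{s,e(s)}f$ is integrable, it changes $\D^\eps$ by $o(1)$.

We multiply $w$ and $H_2$ by a cut-off equal to $1$ on such a ball and on the supports of $f_1,f_2$. Let $K$ be the support of this cut-off. We multiply $h_j$ and $k_j$ by a second cut-off, equal to $1$ near all trajectories through $K$. This preserves \eqref{eq:sub} on $K$ and the integrand in $\D^\eps$. It now suffices to prove Theorem~\ref{thm:main} for these compactly supported symbols, without restriction on $e$. We extend them as constants in $s$ for $s>S$.

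We use the fast variable $u=t/\eps=s/\eps^2$. Let $D_j(s)$ quantize $h_j+\eps k_j+\eps^2(H_2)_{jj}$, and let $U_j$ solve $i\partial_uU_j=D_j(\eps^2u)U_j$, $U_j(0)=1$. For a symbol $a(s,z)$, set
\[
X_a(u)=U_1(u)^*\,\widehat a(\eps^2u)\,U_2(u).
\]
We write $X=X_a$ for $a=w+\eps(H_2)_{12}$. For a diagonal symbol $b$, we write $\widehat b(u)$ for the operator with blocks $U_j(u)^*\,\widehat b_j(\eps^2u)\,U_j(u)$. With $\Theta(u)=\int_0^ue(\eps^2v)\,dv$, we have
\[
\mathcal W(\eps^2u)={\rm diag}\bigl(U_1(u),\e^{-i\Theta(u)}U_2(u)\bigr)\,\U(u),
\]
where
\[
i\partial_u\U=\eps W(u)\,\U,\qquad W=\begin{pmatrix}0&\e^{-i\Theta}X\\ \e^{i\Theta}X^*&0\end{pmatrix}.
\]
The operators $X_a(u)$ do not depend on the drift. They are bounded in the norms $\|\cdot\|$ and $\|\cdot\|_2$, uniformly in $u$ and $\eps$.

For an interval $I\subset[0,S]$ of length $\delta\le1$, put $J=\eps^{-2}I$ and $T=\delta/\eps^2$. Let $\U_I$ be the propagator of $\eps W$ across $J$. Its first two Dyson terms are $-iB_I$ and $-A_I$, where
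\[
B_I=\eps\int_JW(u)\,du,\qquad A_I=\eps^2\iint_{u>u',\ u,u'\in J}W(u)W(u')\,du\,du' .
\]
Note that $A_I+A_I^*=B_I^2$.

\subsection{Oscillations along the flow}

In this subsection and the next, $a$ and $a'$ range over a bounded set of smooth symbols supported in $K$. We denote by $Z_v(u)$ either of the products
\[
X_a(u+v)X_{a'}(u)^*,\qquad X_a(u+v)^*X_{a'}(u).
\]
The two cases differ by an exchange of the modes, and we write the proofs for the first. Set
\[
\langle Z_v\rangle_{u,\ell}=\frac1\ell\int_u^{u+\ell}Z_v(u_1)\,du_1,\qquad \eta(v,\ell)=\frac1v+\eps v+\frac1{\eps v\ell}.
\]

\begin{lemma}\label{lem:osc}
For all $u\ge0$ and $v,V,\ell>0$,
\begin{gather}
\|\langle Z_v\rangle_{u,\ell}\|_2\le C\eta(v,\ell)^\gamma,\qquad |\Tr Z_v(u)|\le C(v^{-1}+\eps v)^\gamma,\label{eq:osc1}\\
\frac1V\int_V^{2V}\|\langle Z_v\rangle_{u,\ell}\|_2^2\,dv\le C\min\bigl(\eta(V,\ell),\eta(\ell,V)\bigr)^\gamma.\label{eq:osc2}
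\end{gather}
\end{lemma}

\begin{proof}
The left-hand sides are bounded, so for \eqref{eq:osc1} we may assume $v\ge1$. Let $\widehat\Delta(u)$ and $\widehat p(u)$ denote conjugates by $U_2(u)$. Symbolic calculus gives
\[
\partial_uX_a=iX_a\widehat\Delta(u)+\O(\eps),\qquad \partial_u\widehat\Delta(u)=\eps\widehat p(u)+\O(\eps^2),\qquad\partial_u\widehat p(u)=\O(\eps).
\]
The first relation holds in both $\|\cdot\|$ and $\|\cdot\|_2$. The other two give
\[
\widehat\Delta(u+v)-\widehat\Delta(u)=\eps v\,\widehat p(u+v)+\O(\eps^2v^2).
\]
Hence, for any symbol $b$ supported in $K$,
\begin{equation}\label{eq:ipp}
\partial_u\bigl(X_b(u+v)X_{a'}(u)^*\bigr)=i\eps v\,X_{bp}(u+v)X_{a'}(u)^*+\O\bigl((\eps+\eps^2v^2)\|b\|_{\mathcal C^N}\bigr),
\end{equation}
in the norms $\|\cdot\|_1$ and $\|\cdot\|_2$, for a fixed $N$.

Take $b=ap/(p^2+\varrho^2)$ with $0<\varrho\le1$. Then $\|b\|_{\mathcal C^N}\le C\varrho^{-N-1}$, and $\|a-bp\|_{L^2}\le C\varrho^\gamma$ by \eqref{eq:sub}. Integrating \eqref{eq:ipp} over an interval of length $\ell$, we find
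\[
\|\langle Z_v\rangle_{u,\ell}\|_2\le C\varrho^\gamma+C\varrho^{-N-1}\eta(v,\ell).
\]
Choosing for $\varrho$ a small power of $\eta(v,\ell)$ proves the first bound.

For the second, note that $U_j(u+v)U_j(u)^*$ depends on $u$ only through the slow time, so its $u$-derivative is $\O(\eps^2v)$. By cyclicity, the trace of the left-hand side of \eqref{eq:ipp} is $\O(\eps^2v\|b\|_{\mathcal C^N})$. Thus
\[
|\Tr Z_v(u)|\le C\varrho^\gamma+C\varrho^{-N-1}(v^{-1}+\eps v),
\]
and we conclude in the same way.

The bound by $\eta(V,\ell)^\gamma$ in \eqref{eq:osc2} follows from \eqref{eq:osc1}. For the other bound, write $\|\langle Z_v\rangle_{u,\ell}\|_2^2$ as the mean over $u_1,u_2\in[u,u+\ell]$ of
\[
\Tr\bigl(Z_v(u_1)Z_v(u_2)^*\bigr)=\Tr\Bigl(\bigl[X_a(u_2+v)^*X_a(u_1+v)\bigr]\bigl[X_{a'}(u_1)^*X_{a'}(u_2)\bigr]\Bigr).
\]
Only the first bracket depends on $v$. Up to an adjoint, it is a product of the second type with lag $|u_1-u_2|$. By \eqref{eq:osc1}, its mean over $v\in[V,2V]$ has norm $\|\cdot\|_2$ at most $C\eta(|u_1-u_2|,V)^\gamma$. As $\gamma<1$, the mean of this quantity over $u_1,u_2$ is at most $C\eta(\ell,V)^\gamma$.
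\end{proof}

\subsection{Moments of the first two Dyson terms}

In the rest of this section,
\begin{equation}\label{eq:affine}
e(s)=e_0(s)+\alpha+\beta s,\qquad e_0\in\mathcal C^1\text{ fixed},\qquad(\alpha,\beta)\text{ uniform on }[-1,1]^2 .
\end{equation}
Constants depend on $e_0$ only through $\|e_0'\|_\infty$. In particular, estimates on an interval $I$ are unaffected if constants independent of $(\alpha,\beta)$ are added to $e$ and to $\Theta$ on that interval. We have
\begin{equation}\label{eq:phase}
\e^{-i(\Theta(u+v)-\Theta(u))}=\e^{-i\alpha v}\,\e^{-i\beta\eps^2(uv+v^2/2)}\,\theta_v(u),\qquad|\theta_v|=1,\quad|\partial_u\theta_v|\le C\eps^2|v|,
\end{equation}
with $\theta_v$ deterministic. Plancherel's theorem in $\alpha$ gives at once
\begin{equation}\label{eq:B2}
\nE{B_I}2^2\le C\eps^2T=C\delta .
\end{equation}

For a measurable weight $\kappa$ with $|\kappa|\le1$, which may depend on $\eps$, define
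\[
A_I[\kappa]=\eps^2\iint_{v>0,\ u,u+v\in J}\kappa(v)\,\e^{\mp i(\Theta(u+v)-\Theta(u))}Z_v(u)\,du\,dv ,
\]
with the upper sign for the first type of product. The two diagonal blocks of $A_I$ have this form, with $\kappa=1$. The next estimate is the central one.

\begin{proposition}\label{prop:moment}
Uniformly in $I$, $\kappa$ and $\eps$,
\begin{equation}\label{eq:A2}
\nE{A_I[\kappa]}2^2\le C\delta^{1+\gamma}.
\end{equation}
If $I$ is fixed and $\kappa$ vanishes outside $[M,\eps^{-2}/M]$, with $M\ge1$, then
\begin{equation}\label{eq:mid}
\limsup_{\eps\to0}\nE{A_I[\kappa]}2^2\le CM^{-\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
Let $J_v=J\cap(J-v)$. By \eqref{eq:phase} and Plancherel's theorem in $\alpha$,
\[
\nE{A_I[\kappa]}2^2\le C\int_0^T|\kappa(v)|^2Q(v)\,dv,\qquad Q(v)=\eps^4\,\E\Bigl\|\int_{J_v}\e^{-i\beta\eps^2vu}\theta_v(u)Z_v(u)\,du\Bigr\|_2^2 .
\]
Trivially $Q\le C\delta^2$. If $\delta\le\eps^{7/6}$, this gives the bound $C\delta^3\eps^{-2}\le C\delta^{9/7}$. We may therefore assume $\delta\ge\eps^{7/6}$.

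Let $F$ take values in a Hilbert space, and let $0<r\ell\le2$. Then
\[
\E\Bigl\|\int\e^{-i\beta ru}F(u)\,du\Bigr\|^2\le\frac Cr\int\Bigl\|\frac1\ell\int_u^{u+\ell}F\Bigr\|^2du .
\]
This is Gallagher's lemma. It follows from Plancherel's theorem, since the Fourier multiplier of the moving average is bounded away from zero on $[-r,r]$.

We apply it with $r=\eps^2v$ and $F={\bf 1}_{J_v}\theta_vZ_v$. On a window of length $\ell$, the factor $\theta_v$ is constant up to $\O(r\ell)$. The windows that contain an endpoint of $J_v$ correspond to a set of $u$ of measure at most $2\ell$. By \eqref{eq:osc2}, whenever $V\le T$ and $\eps^2V\ell\le1$,
\[
Q_V:=\int_V^{2V}Q(v)\,dv\le C\delta\Bigl(\min\bigl(\eta(V,\ell),\eta(\ell,V)\bigr)^\gamma+(\eps^2V\ell)^2+\frac\ell T\Bigr).
\]
We choose $\ell$ in three ranges.
\begin{enumerate}
\item[(i)] If $1\le V\le\eps^{-1/2}$ and $\delta\ge\eps$, take $\ell=\eps^{-1}V^{-1/2}$. Then $\eta(V,\ell)$, $\eps^2V\ell$ and $\ell/T$ are $\O(V^{-1/2})$. Hence $Q_V\le C\delta V^{-\gamma}$.
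\item[(ii)] If $\eps^{-1/2}<V\le\eps^{-1}$, take $\ell=\eps^{-2/3}$. Then $\eta(\ell,V)$, $\eps^2V\ell$ and $\ell/T$ are $\O(\eps^{1/6})$. Hence $Q_V\le C\delta\eps^\gamma$.
\item[(iii)] If $\eps^{-1}<V\le T$, take $\ell=(\eps^2V)^{-1/2}\in[1,\eps^{-1/2}]$. The same three quantities as in (ii) are $\O(1/\ell)$. Hence $Q_V\le C\delta(\eps^2V)^\gamma$.
\end{enumerate}
For \eqref{eq:A2}, use the trivial bound for $v\le\delta^{-1/2}$, and sum $Q_V$ over $V=2^n\delta^{-1/2}\le T$, $n\ge0$. If $\delta<\eps$, no such $V$ satisfies $V\le\eps^{-1/2}$, so the condition in (i) is harmless. The total is at most
\[
C\delta\bigl(\delta^{1/2}+\delta^{\gamma/2}+\eps^\gamma|\log\eps|+\delta^\gamma\bigr).
\]
Since $\eps\le\delta^{6/7}$, this proves \eqref{eq:A2}. For \eqref{eq:mid}, sum over $V=2^nM\le\min(T,\eps^{-2}/M)$.
\end{proof}

We also need to know that the first Dyson term, at a large random frequency, has a small pairing with any operator chosen independently of that frequency.

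\begin{lemma}\label{lem:first}
Fix $I=[s_0,s_0+\delta]$ and $L\ge1$. Let $Z$ be a random operator with $\|Z\|_2\le1$, and let $\omega$ be a standard Gaussian variable independent of $(\alpha,\beta,Z)$. Set
\[
b(\omega)=\eps\int_J\e^{-i\Theta(u)-iL\omega(\eps^2u-s_0)}X(u)\,du .
\]
Then $\limsup_{\eps\to0}\E|\Tr(Zb(\omega))|^2\le CL^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $\omega'$ be an independent copy of $\omega$. Condition on $(\alpha,\beta,Z)$, and bound the norm of the second moment operator of the random vector $b(\omega)$ by its Hilbert--Schmidt norm. With Jensen's inequality, this gives
\[
\E|\Tr(Zb(\omega))|^2\le\bigl(\E\,|\Tr(b(\omega)b(\omega')^*)|^2\bigr)^{1/2}.
\]
Write the last trace as an integral over $(u,v)$ and use \eqref{eq:phase}. After Plancherel's theorem in $\alpha$, the inner integral in $u$ is a Fourier transform at the frequency $\eps^2(\beta v+L(\omega-\omega'))$. This frequency has a density bounded by $C\eps^{-2}/\max(|v|,L)$. A second use of Plancherel's theorem yields
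\[
\E\,|\Tr(b(\omega)b(\omega')^*)|^2\le C\eps^2\int_Jdu\int_{J-u}\frac{|\Tr(X(u+v)X(u)^*)|^2}{\max(|v|,L)}\,dv .
\]
Let $J'$ be an interval of length $V\in[1,\eps^{-1/2}]$. By Schur's test and the second bound in \eqref{eq:osc1}, for every operator $Z'$,
\[
\int_{J'}|\Tr(X(u_1)Z')|^2du_1\le\|Z'\|_2^2\,\sup_{u_1\in J'}\int_{J'}|\Tr(X(u_1)X(u_2)^*)|\,du_2\le CV^{1-\gamma}\|Z'\|_2^2 .
\]
Hence the mean of $|\Tr(X(u+v)X(u)^*)|^2$ over any $v$-interval of length $V\ge1$ is at most $C\min(V,\eps^{-1/2})^{-\gamma}$. Treating $|v|\le L$ and then the dyadic intervals, we bound the $v$-integral by $C(L^{-\gamma}+\eps^{\gamma/2}|\log\eps|)$.
\end{proof}

\subsection{Sewing the Dyson expansions}

\begin{proposition}\label{prop:sew}
Uniformly in $\eps$ and in intervals $I$ of length $\delta\le1$,
\begin{gather}
\nE{\U_I-1}2\le C\delta^{1/2},\label{eq:sew1}\\
\nE{\U_I^*F\U_I-F-i[B_I,F]+A_I^*F+FA_I-B_IFB_I}1\le C\delta^{1+\gamma}\|F\|\label{eq:sew2}
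\end{gather}
for every bounded operator $F$.
\end{proposition}

\begin{proof}
Put $\Lambda_I=(A_I-A_I^*)/2i$, so that $A_I=\frac12B_I^2+i\Lambda_I$. Consider the unitary operator $\mathcal V_I=\e^{-i(B_I+\Lambda_I)}$. We drop the index $I$. By \eqref{eq:B2} and \eqref{eq:A2}, after halving $\gamma$,
\[
\nE B2\le C\delta^{1/2},\qquad\nE{B^2}2+\nE\Lambda2\le C\delta^{1/2+\gamma}.
\]
Taylor's formula gives
\[
\|\e^{-iB}-1+iB\|_2\le\|B^2\|_2,\qquad\|\e^{-iB}-1+iB+\tfrac12B^2\|_1\le\|B\|_2\|B^2\|_2 .
\]
From
\[
\mathcal V-\e^{-iB}=-i\int_0^1\e^{-i(1-\vartheta)B}\,\Lambda\,\e^{-i\vartheta(B+\Lambda)}\,d\vartheta
\]
we get $\|\mathcal V-\e^{-iB}\|_2\le\|\Lambda\|_2$ and $\|\mathcal V-\e^{-iB}+i\Lambda\|_1\le\|\Lambda\|_2(2\|B\|_2+\|\Lambda\|_2)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:V}
\nE{\mathcal V-1+iB}2\le C\delta^{1/2+\gamma},\qquad\nE{\mathcal V-1+iB+A}1\le C\delta^{1+\gamma}.
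\end{equation}

Cut $I$ into its first half $I_1$ and its second half $I_2$. Then $B=B_1+B_2$ and $A=A_1+A_2+B_2B_1$. We have
\[
\mathcal V_2\mathcal V_1=\mathcal V_1+\mathcal V_2-1+(\mathcal V_2-1)(\mathcal V_1-1).
\]
By \eqref{eq:V}, the last product equals $-B_2B_1$ up to $\O(\delta^{1+\gamma})$ in the norm $\nE\cdot1$. Therefore
\[
\nE{\mathcal V_2\mathcal V_1-\mathcal V}1\le C\delta^{1+\gamma}.
\]
Let $\mathcal V^{(n)}$ be the time-ordered product of the operators $\mathcal V_{I'}$ over the $2^n$ dyadic subintervals $I'$ of $I$. All factors are unitary, so telescoping gives
\[
\nE{\mathcal V^{(n+1)}-\mathcal V^{(n)}}1\le C2^n(2^{-n}\delta)^{1+\gamma}.
\]
For fixed $\eps$, the function $W$ is continuous with values in the trace class, and $\mathcal V^{(n)}\to\U_I$ in trace norm. Summing over $n$, we obtain
\[
\nE{\U_I-\mathcal V}1\le C\delta^{1+\gamma}.
\]
For unitary operators, $\|\U_I-\mathcal V\|_2^2\le2\|\U_I-\mathcal V\|_1$. Hence \eqref{eq:V} also holds for $\U_I$, with a smaller $\gamma$. This gives \eqref{eq:sew1}. Inserting it in
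\[
\U_I^*F\U_I-F=(\U_I-1)^*F+F(\U_I-1)+(\U_I-1)^*F(\U_I-1)
\]
gives \eqref{eq:sew2}.
\end{proof}

\section{Convergence to surface hopping}\label{sec:proof}

\subsection{Shifting the drift}

We keep the reduction of Section~\ref{sec:reduction} and return to the drift of Assumption~\ref{hyp:e}. For a real function $\phi\in L^1(0,S)$, let $\D^\eps[e,\phi]$ be the quantity of Theorem~\ref{thm:main}, where $\mu^\eps$ is computed with the drift $e+\eps^2\phi$ while the generator remains $\L_{s,e(s)}$.

\begin{lemma}\label{lem:shift}
Let $\phi$ be a random element of $L^1(0,S)$, independent of $e$, whose law does not depend on $\eps$. Then
\[
\E\min(1,|\D^\eps[e,0]|)-\E\min(1,|\D^\eps[e,\phi]|)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By dominated convergence, we may take $\phi$ deterministic. By Duhamel's formula, the propagators for $\phi$ and $\widetilde\phi$ differ by at most $\|\phi-\widetilde\phi\|_{L^1}$ in norm. Thus
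\[
|\D^\eps[e,\phi]-\D^\eps[e,\widetilde\phi]|\le C\bigl(1+\|\L_{s,e(s)}f\|_{L^1(ds\,dz)}\bigr)\|\phi-\widetilde\phi\|_{L^1},
\]
uniformly in $\eps$. We may therefore assume that $\phi$ is a finite combination of the $\phi_n$. Adding $\eps^2\phi$ then translates finitely many $\zeta_n$ by $\O(\eps^2)$, which changes their joint law by $o(1)$ in total variation. It remains to observe that
\[
|\D^\eps[e+\eps^2\phi,0]-\D^\eps[e,\phi]|\le\int_0^S\|\L_{s,e(s)+\eps^2\phi(s)}f-\L_{s,e(s)}f\|_{L^1}\,ds .
\]
The integral of the right-hand side over $\zeta_0\in\R$ tends to $0$, by continuity of translations in $L^1$. So it tends to $0$ in probability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Divide $[0,s_*]$ into intervals $I_n=[s_n,s_{n+1}]$ of equal length $\delta\le1$, and let $J_n=\eps^{-2}I_n$. Take $L\ge1$ and independent standard Gaussian variables $\omega_n$. Set $\phi=L\omega_n$ on $I_n$. By Lemma~\ref{lem:shift}, it suffices to prove that
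\[
\lim_{\delta\to0}\ \limsup_{L\to\infty}\ \limsup_{\eps\to0}\ \E\min(1,|\D^\eps[e,\phi]|)=0 .
\]
Condition on $\zeta_2,\zeta_3,\dots$. Up to an arbitrarily small mass, the density of $(\zeta_0,\zeta_1)$ is bounded by a multiple of the indicator function of a finite union of squares. By Fatou's lemma, we may thus assume that $e$ has the form \eqref{eq:affine}.

From now on, $W$, $\U$, $B_n=B_{I_n}$, $A_n=A_{I_n}$ and $\mu^\eps$ refer to the drift $e+\eps^2\phi$. On each $I_n$, this adds constants to $e$ and $\Theta$, so the estimates of Section~\ref{sec:transition} apply. Write
\[
\widetilde\rho(u)=\U(u)\rho_0^\eps\,\U(u)^*,\qquad\rho_n=\widetilde\rho(s_n/\eps^2),\qquad F_n=\widehat f(s_n/\eps^2),
\]
where $f={\rm diag}(f_1,f_2)$. Then $0\le\rho_n\le1$ and $\|\rho_n\|_2\le C$. The operator $\rho_n$ depends only on $e$ and on the $\omega_l$ with $l<n$. By \eqref{eq:sew1},
\begin{equation}\label{eq:slow}
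\nE{\widetilde\rho(u)-\rho_n}2\le C\delta^{1/2},\qquad u\in J_n .
\end{equation}
Up to $\O(\eps)$, the boundary term of $\D^\eps[e,\phi]$ is
\begin{equation}\label{eq:tele}
\sum_n\Tr\bigl(\rho_{n+1}(F_{n+1}-F_n)\bigr)+\sum_n\Tr\bigl(\rho_n(\U_{I_n}^*F_n\U_{I_n}-F_n)\bigr).
\end{equation}
All errors below are measured in $L^1$ of the probability space.

\medskip\noindent{\bf Step 1: the transport term.}
Since $\{h_j,f_j\}=0$,
\begin{equation}\label{eq:fdot}
\partial_u\widehat f(u)=\eps^2\,\widehat b(u)+\O(\eps^3),\qquad b_j=\partial_sf_j+\{k_j,f_j\}.
\end{equation}
By \eqref{eq:slow}, the first sum in \eqref{eq:tele} equals
\[
\sum_j\int_0^{s_*}\!\!\int\mu^\eps_j\,b_j\,dz\,ds+\O(\delta^{1/2})+o(1).
\]

\medskip\noindent{\bf Step 2: expansion of the second sum.}
By \eqref{eq:sew2}, up to a total error $\O(\delta^\gamma)$, we may replace $\U_{I_n}^*F_n\U_{I_n}-F_n$ by
\[
i[B_n,F_n]-\eps^2\iint_{u>u',\ u,u'\in J_n}[W(u'),[W(u),F_n]]\,du\,du' .
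\]
We claim that $F_n$ can be replaced by $\widehat f(u)$ in the double integral. Indeed, the difference is the integral over $u''\in J_n$ of
\[
[B_-,[B_+,Z]]+A_+^*Z+ZA_+-B_+ZB_+,\qquad Z=\partial_u\widehat f(u''),
\]
where $-$ and $+$ refer to the parts of $J_n$ before and after $u''$. We have $\|Z\|\le C\eps^2$ by \eqref{eq:fdot}. Also $\nE{B_\pm}4^2+\nE{A_+}2\le C\delta^{1/2}$ by \eqref{eq:A2}. So the difference is $\O(\delta^{3/2})$ in $\nE\cdot2$, and its total contribution is $\O(\delta^{1/2})$.

We are left with $\sum_n\Tr(\rho_n(i[B_n,F_n]+\mathcal C_n))$, where
\[
\mathcal C_n=-\eps^2\iint_{u>u',\ u,u'\in J_n}[W(u'),[W(u),\widehat f(u)]]\,du\,du' .
\]
Modulo $\O(\eps^\infty)$, we have $X\widehat f_2-\widehat f_1X=X_a$ for a symbol $a=w(f_2-f_1)+\O(\eps)$ supported in $K$. Hence $\mathcal C_n$ is block diagonal. Its first block is an operator of the form $A_{I_n}[1]$, built on $X_a(u+v)X(u)^*$, plus its adjoint. Its second block is minus the analogous expression built on $X_a(u+v)^*X(u)$. We denote by $\mathcal C_n[\kappa]$ the same operator with the weight $\kappa(v)$ and with the unshifted drift $e$.

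\medskip\noindent{\bf Step 3: the first order terms.}
We have $\Tr(\rho_n[B_n,F_n])=\Tr([F_n,\rho_n]B_n)$. The two non-zero blocks of $B_n$ are $b(\omega_n)$ and its adjoint, in the notation of Lemma~\ref{lem:first}, up to phase factors that depend only on the earlier $\omega_l$. That lemma shows that each of these finitely many terms vanishes when $\eps\to0$ and then $L\to\infty$.

\medskip\noindent{\bf Step 4: removing the interference.}
The operator $\mathcal C_n$ depends only on $e$ and $\omega_n$. Its mean over $\omega_n$ is
\[
\overline{\mathcal C}_n=\mathcal C_n\bigl[\e^{-(L\eps^2v)^2/2}\bigr].
\]
Given $e$, the variables $\Tr(\rho_n(\mathcal C_n-\overline{\mathcal C}_n))$ are martingale differences. By \eqref{eq:A2},
\[
\E\Bigl|\sum_n\Tr\bigl(\rho_n(\mathcal C_n-\overline{\mathcal C}_n)\bigr)\Bigr|^2\le C\sum_n\nE{\mathcal C_n}2^2\le C\delta^\gamma .
\]
Next consider the weight
\[
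\kappa(v)=\e^{-(L\eps^2v)^2/2}-\e^{-(v/L)^2/2}.
\]
It is $\O(1/L)+o(1)$ outside $[\sqrt L,\eps^{-2}/\sqrt L]$. We use \eqref{eq:A2} outside this interval and \eqref{eq:mid} inside it. It follows that $\nE{\mathcal C_n[\kappa]}2$ vanishes when $\eps\to0$ and then $L\to\infty$. Thus $\overline{\mathcal C}_n$ may be replaced by $\mathcal C_n[\e^{-(v/L)^2/2}]$, in which only bounded lags $v$ matter.

\medskip\noindent{\bf Step 5: the Landau--Zener rates.}
For bounded $v$, symbolic calculus gives
\[
X_a(u+v)=X_{a\e^{iv\Delta}}(u)+\O(\eps),\qquad\Theta(u+v)-\Theta(u)=v\,e(\eps^2u)+\O(\eps^2).
\]
Let $G_L(c)=(2\pi)^{-1/2}L\,\e^{-L^2c^2/2}$. Since $\int_0^\infty2\cos(vc)\,\e^{-(v/L)^2/2}dv=2\pi G_L(c)$, we get, in the norm $\|\cdot\|_2$,
\[
\mathcal C_n[\e^{-(v/L)^2/2}]=\int_{I_n}\widehat{b^L}(s/\eps^2)\,ds+o(1),\qquad b^L_j=2\pi|w|^2\,G_L(\Delta-e(s))\,(f_{j'}-f_j).
\]
Translating the fast variable by $t/\eps$, with $t\in[0,1]$, changes this integral by $o(1)$. By Egorov's theorem for times $t\le1$, we may therefore replace $b^L_j$ by its average $\int_0^1b_j^L\circ\Phi^t_{j,s}\,dt$. By \eqref{eq:area}, this average is
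\[
\overline b{}^L_j=\int G_L(c-e(s))\,(\L_{s,c}f)_j\,dc .
\]
The variable $e(s)$ has a density bounded by $\frac12$, and $G_L$ is an approximate identity. Hence $\overline b{}^L\to\L_{s,e(s)}f$ as $L\to\infty$, in $L^1$ with respect to $ds\,dz$ and the probability measure.

For $s\in I_n$, let $\check\mu_j(s,\cdot)$ be the Husimi function of $U_j(s/\eps^2)(\rho_n)_{jj}U_j(s/\eps^2)^*$. It takes values in $[0,1]$. Up to errors that vanish when $\eps\to0$ and then $L\to\infty$, we have shown that the second sum in \eqref{eq:tele} equals
\[
\sum_j\int_0^{s_*}\!\!\int\check\mu_j\,(\L_{s,e(s)}f)_j\,dz\,ds+\O(\delta^\gamma).
\]
The Husimi map is a contraction from $\|\cdot\|_2$ to $L^2$. So \eqref{eq:slow} gives $\E\|\check\mu_j(s)-\mu_j^\eps(s)\|_{L^2}\le C\delta^{1/2}$. For every $M>0$, replacing $\check\mu$ by $\mu^\eps$ therefore costs at most
\[
CM\delta^{1/2}+C\,\E\iint|\L_{s,e(s)}f|\,{\bf 1}_{|\L_{s,e(s)}f|>M}\,dz\,ds .
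\]
Letting $\delta\to0$ and then $M\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:markov} and Corollary~\ref{cor:wp}}

We return to the original symbols.

\medskip\noindent{\bf Uniqueness.}
Let $\nu$ be the difference of two bounded solutions of \eqref{eq:master}. The marginals of $q_s$ are absolutely continuous, with mass integrable in $s$. Hence $s\mapsto\nu(s)$ is absolutely continuous with values in $L^1(m)$, and
\[
\frac d{ds}\int|\nu|\,dm=-\int({\rm sgn}\,\nu_1-{\rm sgn}\,\nu_2)(\nu_1-\nu_2)\,dq_s\le0 .
\]
Since $\nu(0)=0$, we get $\nu=0$.

\medskip\noindent{\bf Existence and convergence.}
Fix $s_*$ and a sequence $\eps\to0$. We apply Theorem~\ref{thm:main} to $f_j=g_j\circ y_j$, with $g$ in a countable dense subset of $\mathcal C_0^\infty(\Y)$. By Fubini's theorem, there is a subsequence along which, almost surely, $\D^\eps\to0$ for all these $g$, for almost every endpoint and for the endpoint $s_*$. Fix such a drift in $\mathcal G$.

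Let $\mu$ be a weak-$*$ limit point, in $L^\infty(ds\,dz)$, of the full $2\times2$ Husimi matrix. We test the equation
\[
\eps^2\partial_s\Tr(\rho^\eps\widehat b)=i\,\Tr(\rho^\eps[\widehat H^\eps,\widehat b])
\]
with $b\in\mathcal C_0^\infty(\R^{2d})$ and integrate against a test function of $s$. Off-diagonal symbols $b$ give $(\lambda_1-\lambda_2)\mu_{12}=0$. The level sets of $\Delta$ are null by \eqref{eq:sub}, so $\mu_{12}=0$. Diagonal symbols then give $\{h_j,\mu_j\}=0$, after division by $\eps$.

By Lemma~\ref{lem:loc}(i), $\mu_j$ vanishes where $\lambda_j\notin\mathcal R(s)$. By Definition~\ref{def:inv}(a), $\mu_j=\nu_j(s,y_j)$ for a bounded function $\nu_j$. By Definition~\ref{def:inv}(b), the transport term in $\D^\eps$ has limit zero. In \eqref{eq:form}, both $\mu_1$ and $\mu_2$ vanish at crossing points whose energy lies outside $\mathcal R(s)$. Hence the hopping term converges to the last term of \eqref{eq:master}.

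Thus $\nu$ satisfies \eqref{eq:master} for almost every $s$, and for every $s$ after a modification on a null set of times. By uniqueness, it does not depend on the limit point. The relation $\D^\eps\to0$ at the endpoint $s_*$ now gives the claimed limit at $s_*$, almost surely on $\mathcal G$, along the subsequence. The original sequence was arbitrary, so the convergence holds in probability. \qed

\medskip\noindent{\bf Proof of Corollary~\ref{cor:wp}.}
Choose $[E_-,E_+]\supset h_1(0,\overline B)$. The solution of \eqref{eq:master} is linear in its data and contracts the $L^1$ norm, so $\overline g$ is well defined. Let $B_\eps\subset B$ be arbitrary deterministic Borel sets, and take \eqref{eq:mixture} with $\mu^0=({\bf 1}_{B_\eps},0)$. Along any subsequence on which ${\bf 1}_{B_\eps}$ converges weakly, Theorem~\ref{thm:markov} and bounded convergence give
\[
\int_{B_\eps}\bigl(\E\langle\psi_z,\widehat f\psi_z\rangle-\overline g(z)\bigr)\,dz\longrightarrow0 .
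\]
For real $g$, take for $B_\eps$ the set where the integrand is positive, and then the set where it is negative. \qed

\appendix
\section{Localization in energy}

\begin{lemma}\label{lem:loc}
Let Assumptions~\ref{hyp:H} and~\ref{hyp:data} hold. Let $\|e\|_{\mathcal C^1}\le R$ and $c\ge\max_j\sup|\partial_s\lambda_j|$.
\begin{enumerate}
\item[(i)] Let $F$ be smooth and non-decreasing, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Let $\mathcal F(s)$ be either $F(\widehat H^\eps(s)-cs)$ or $(1-F)(\widehat H^\eps(s)+cs)$. Then
\[
\Tr(\rho^\eps(s)\mathcal F(s))\le\Tr(\rho^\eps_0\mathcal F(0))+C\eps .
\]
\item[(ii)] There is a ball, depending on $e$ only through $R$, with the following property. If a Hermitian symbol $\widetilde H^\eps$, bounded with all its $z$-derivatives, equals $H^\eps$ on this ball, then the corresponding states satisfy $\sup_s\|\rho^\eps(s)-\widetilde\rho{}^{\,\eps}(s)\|_1\to0$.
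\end{enumerate}
\end{lemma}

\begin{proof}
We use the functional calculus based on the Helffer--Sj\"ostrand formula \cite[Chapter~8]{DS}, which applies to elliptic Hermitian matrix symbols with parameters. For $G\in\mathcal C_0^\infty(\R)$, the operator $G(\widehat H^\eps)$ is pseudodifferential, with principal symbol ${\rm diag}(G(\lambda_j))$. It is microlocalized where $\lambda_1$ or $\lambda_2$ lies in ${\rm supp}\,G$. This applies to $1-F$, because $\widehat H^\eps$ is bounded from below.

(i) The operator $\mathcal F(s)$ commutes with $\widehat H^\eps(s)$, so $\partial_s\Tr(\rho^\eps\mathcal F)=\Tr(\rho^\eps\partial_s\mathcal F)$. In the first case, the principal symbol of $\partial_s\mathcal F$ is
\[
{\rm diag}\bigl(F'(\lambda_j-cs)(\partial_s\lambda_j-c)\bigr)\le0 .
\]
The sharp G\aa rding inequality gives $\partial_s\mathcal F\le C\eps$. The second case is the same.

(ii) We take $c=R+\max_j\sup|\partial_sh_j|$ and operators $\mathcal F_1,\mathcal F_2$ of the first kind. Choose $F_1$ vanishing near the values of $\lambda_j(0,\cdot)$ on ${\rm supp}\,\chi_0$. By (i), $\|\mathcal F_1\Psi\|_2\to0$ uniformly in $s$, where $\Psi=\mathcal W(s)(\rho_0^\eps)^{1/2}$.

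Both $h_j$ are proper. We can therefore choose $F_2$ supported so far to the right that, wherever one of the numbers $\lambda_j-cs$ lies in ${\rm supp}\,F_2$, both lie in the interior of $\{F_1=1\}$. Then $\mathcal F_2(1-\mathcal F_1)$ and $(\partial_s\mathcal F_2)(1-\mathcal F_1)$ are $\O(\eps^\infty)$. Hence
\[
\|\mathcal F_2\Psi\|_2+\|(\partial_s\mathcal F_2)\Psi\|_2\to0 .
\]
Choose the ball to contain a neighbourhood of the microsupport of $1-\mathcal F_2(s)$ for all $s$. Then $\Psi_2=(1-\mathcal F_2)\Psi$ satisfies
\[
i\eps^2\partial_s\Psi_2=\widehat{\widetilde H}{}^\eps\,\Psi_2-i\eps^2(\partial_s\mathcal F_2)\Psi+\O(\eps^\infty).
\]
By Duhamel's formula, $\Psi$ is $o(1)$-close in $\|\cdot\|_2$ to the corresponding solution for $\widetilde H^\eps$. Since $\rho^\eps=\Psi\Psi^*$, this proves (ii).
\end{proof}

\end{document}
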